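# Compactness of asymptotically conical self-expanders by smooth blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of all three parts of the Bernstein–Wang compactness theorem for asymptotically conical self-expanders. One elementary blow-up lemma controls both the ends and the interior. The proof uses no varifolds, Brakke flows, pseudolocality, Allard theorems, stratification or removable singularity theorems.

## 1. Introduction

Fix integers $n,k\ge2$ and $\alpha\in(0,1)$. Unless stated otherwise, hypersurfaces are smooth, properly embedded, without boundary, and possibly disconnected. An *expander* is a hypersurface $\Sigma\subset\mathbb R^{n+1}$ with $\mathbf H=x^\perp/2$. Equivalently, $\sqrt t\,\Sigma$ is a mean curvature flow.

Let $\sigma\subset\mathbb S^n$ be a closed embedded $C^{k,\alpha}$ hypersurface and let $C$ be the cone over it. We call $\Sigma$ *asymptotically conical with link $\sigma$* if, as $\rho\downarrow0$,
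$$\rho\Sigma\to C\quad\text{in } C^k_{loc}(\mathbb R^{n+1}\setminus\{0\}),$$
with multiplicity one and locally uniform $C^{k,\alpha}$ bounds.

This is the $C^{k,\alpha}_*$ condition of [BW1, BW2], written in local graphs. There the end is written as $\{q+f(q)v(q)\}$, where $v$ is a dilation-invariant $C^{k,\alpha}$ unit field transverse to $C$. On annuli, $\rho f(\cdot/\rho)$ must be bounded in $C^{k,\alpha}$ and tend to $0$ in $C^k$. The two formulations agree by the inverse function theorem.

For a hypersurface or a measure $M$, define the Gaussian areas and the entropy by
$$\Phi_{y,\tau}(x)=(4\pi\tau)^{-n/2}e^{-|x-y|^2/4\tau},\qquad F_{y,\tau}(M)=\int_M\Phi_{y,\tau},\qquad \lambda(M)=\sup_{y,\tau}F_{y,\tau}(M).$$
A cone is *regular* if it is a smooth hypersurface away from $0$. As in [BW1], consider the hypothesis

$(\star_{n,\Lambda})$ For $2\le l\le n$, every regular minimal cone in $\mathbb R^{l+1}$ with entropy less than $\Lambda$ is flat.

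**Theorem** ([BW1, Theorem 1.1]). *Let $\Sigma_i\subset\mathbb R^{n+1}$ be asymptotically conical expanders whose links $\sigma_i$ converge to $\sigma$ in $C^{k,\alpha}$. Suppose that one of the following conditions holds for all $i$.*

1. *$n=2$, and $\Sigma_i$ has genus $g$ and $e$ ends.*
2. *$H_{\Sigma_i}>0$ and $H_{\sigma_i}\ge h_0>0$.*
3. *$\lambda(\Sigma_i)\le\Lambda_0<\Lambda<2$, where $(\star_{n,\Lambda})$ holds.*

*Then a subsequence converges in $C^\infty_{loc}(\mathbb R^{n+1})$, with multiplicity one, to an asymptotically conical expander with link $\sigma$ that satisfies the same condition.*

**Previous work.** The only proof of the full theorem that I know is that of Bernstein and Wang. Related estimates for the ends are due to Ding [D, §5] and to Hoffman, Martín and White [HMW, §12]. White [W3] gave a short proof of local regularity for smooth flows. De Philippis, Gasparetto and Schulze [DGS] gave short proofs of the Allard and Brakke regularity theorems. These shorten some inputs to [BW1], but its other inputs remain.

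**What is new.** The theorem is Bernstein and Wang's. The contribution here is a proof in which each major input to [BW1] is replaced by a short direct argument.

| Part | Input in [BW1] | Replacement |
|---|---|---|
| Ends | Brakke flows and pseudolocality [INS] | Rescaling the expander at the scale $1/\lvert x\rvert$ (§3) |
| (1) | White's compactness theorem [W1] | Positive harmonic functions on a punctured plane are constant (§6) |
| (2) | Simons' identity | A scalar lower bound for $H$, and Moser's Bernstein theorem (§5) |
| (3) | Allard's compactness and regularity theorems [S], and stratification [W2] | Blowing down a smooth counterexample of least entropy (§7) |

The main savings are in the ends and in parts (1) and (3), since part (2) was already short. Continuity of the entropy of cones is also no longer needed. We use Huisken's formula, the maximum principle, Gauss–Bonnet and classical linear PDE theory, of which Moser's theorem is a direct corollary.

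Several ideas are borrowed. Combining point selection with Huisken's formula is White's method [W3]. Concentration of total curvature goes back to [CS, W1]. Sphere barriers are also used in [BW1], and the function $|x|^2+2nt$ is familiar from [EH]. The vertex set in §7 is the "spine" of Federer–Almgren dimension reduction.

We pass to subsequences without relabelling.

## 2. The blow-up lemma

A family has *bounded area ratios* if $\mathcal H^n(M\cap B_r(y))\le Kr^n$ for all its members and all balls. This is equivalent to a uniform entropy bound. On such a family, $F_{y,\tau}$ is continuous under weak convergence of measures. It is also uniformly equicontinuous in $(y,\tau)$ for $\tau$ in compact subsets of $(0,\infty)$.

**Monotonicity.** For a smooth mean curvature flow $M_t$ with bounded area ratios, Huisken's formula ([H], [E, Chapter 4]) states that
$$\frac d{dt}F_{y,T-t}(M_t)=-\int_{M_t}\Big|\mathbf H+\frac{(x-y)^\perp}{2(T-t)}\Big|^2\Phi_{y,T-t}.$$
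For an expander $\Sigma$ asymptotic to $C$, it gives
$$F_{y,\tau}(\Sigma)\le F_{y,\tau+1-t}(\sqrt t\,\Sigma)\le F_{y,\tau+1}(C),\qquad 0<t<1.\tag{2.1}$$
If $N$ has finite entropy and $\mathbf H_N=a^\perp$ for a constant vector $a$, then $N+ta$ is a flow, and
$$\frac d{d\tau}F_{y+\tau a,\tau}(N)=\frac1{4\tau^2}\int_N|(x-y+\tau a)^\perp|^2\,\Phi_{y+\tau a,\tau}.\tag{2.2}$$
In particular, $F_{y,\tau}(N)$ is nondecreasing in $\tau$ when $N$ is minimal.

**Limits under curvature bounds.** All our hypersurfaces satisfy an equation
$$\mathbf H=(a+bx)^\perp,\qquad a\in\mathbb R^{n+1},\ b\in\mathbb R.\tag{2.3}$$
If $M$ satisfies (2.3), then so does $Q(M-y)$, with coefficients $(a+by)/Q$ and $b/Q^2$.

Take a sequence of solutions in an open set, with bounded coefficients and locally bounded area and second fundamental form $A$. Locally they consist of boundedly many graphs with bounded $C^2$ norms. By Schauder estimates and Arzelà–Ascoli, these graphs subconverge smoothly. Two limit graphs that touch coincide, by the strong maximum principle. So the limit is a properly embedded, possibly empty, solution of (2.3), with a constant integer multiplicity on each component. We call this *smooth convergence*.

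**Lemma 1.** *Let $M_j$ have bounded area ratios and satisfy (2.3) with coefficients $a_j,b_j$, where $b_j$ is bounded. Let $x_j\in M_j$, and let $M_j$ be properly embedded in $B_\delta(x_j)$ for a fixed $\delta>0$. Suppose that*
$$|A|(x_j)\to\infty,\qquad |a_j+b_jx_j|=O\big(|A|(x_j)\big).$$
*Then, along a subsequence, there are $y_j=x_j+o(1)$ and $Q_j\to\infty$ such that $Q_j(M_j-y_j)$ converges smoothly to a hypersurface $N\subset\mathbb R^{n+1}$ with the following properties.*

* *(a) $|A_N|\le1=|A_N|(0)$. If $a_j+b_jx_j$ is bounded, then $N$ is minimal.*
* *(b) $1<\lambda(N)\le\liminf\lambda(M_j)$.*
* *(c) Suppose $F_{y,\tau}(M_j)\le F_{y,\tau+s}(M_j')$ for all $y,\tau$, where $s>0$ is fixed and the $M_j'$ have bounded area ratios. Then $\lambda(N)\le\liminf F_{x_j,s}(M_j')$.*

We call $N$ a *bubble*.

*Proof.* Put $r_j=|A|(x_j)^{-1/2}$. Let $y_j$ maximize $|A|(y)\,(r_j-|y-x_j|)$ on $M_j\cap\bar B_{r_j}(x_j)$, and put $Q_j=|A|(y_j)\ge|A|(x_j)$. The maximum tends to infinity. Hence $|A|\le(1+o(1))Q_j$ on $B_{L/Q_j}(y_j)$ for each fixed $L$. The rescalings therefore subconverge to a hypersurface $N$ with $\mathbf H_N=a^\perp$, where $a=\lim(a_j+b_jy_j)/Q_j$. This proves (a).

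Next,
$$F_{z,\tau}(N)\le\liminf F_{y_j+z/Q_j,\ \tau/Q_j^2}(M_j).$$
This gives the upper bound in (b) and, by equicontinuity, (c).

Finally, suppose $\lambda(N)\le1$, and let $y\in N$. The function $F_{y+\tau a,\tau}(N)$ is nondecreasing and tends to $1$ as $\tau\downarrow0$, so it is constant. By (2.2), $(x-y+\tau a)^\perp=0$ on $N$ for all $\tau>0$. Thus $y-x\in T_xN$ for all $x,y\in N$. So $N$ is flat, contrary to (a). ∎

## 3. The ends

Let $C_i$ be the cone over $\sigma_i$. Since $\sigma_i\to\sigma$ in $C^2$, the following hold.

* The $C_i$ have bounded area ratios. By (2.1), so do the $\Sigma_i$.
* For a fixed $\kappa>0$, the two open balls of radius $\kappa|q|$ tangent to $C_i$ at any $q\ne0$ miss $C_i$.
* If $q_j\in C_{i_j}$ and $s_j|q_j|\to\infty$, then $s_j(C_{i_j}-q_j)$ subconverges with multiplicity one to the hyperplane $\lim T_{q_j}C_{i_j}$.

**Lemma 2.** *For $x\in\Sigma_i$, let $q$ be a nearest point of $\overline{C_i}$. As $|x|\to\infty$, uniformly in $i$,*
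$$|x-q|=O(1/|x|),\qquad |A|(x)=o(|x|),\qquad \angle(T_x\Sigma_i,T_qC_i)\to0.$$

*Proof.* Comparing $\sqrt t\,\Sigma_i$ with shrinking spheres centred at any point $z$ gives
$$\operatorname{dist}(z,\Sigma_i)^2\ge\operatorname{dist}(z,C_i)^2-2n.$$
Taking $z=x$ shows that $d:=|x-q|\le\sqrt{2n}$. For large $|x|$ we then have $r:=\kappa|q|>d$. Now take $z$ to be the centre of the tangent ball at $q$ on the side of $x$. This gives $(r-d)^2\ge r^2-2n$, so $d\le2n/r$.

If the second assertion fails, there are $x_j\in\Sigma_{i_j}$ with $|x_j|\to\infty$ and $|A|(x_j)\ge\varepsilon|x_j|$. Lemma 1 and (2.1) give a bubble with
$$1<\lambda(N)\le\liminf F_{x_j,1}(C_{i_j}).$$
The right side is $1$, because $C_{i_j}-x_j$ subconverges to a hyperplane. This is a contradiction.

For the third assertion, take any $x_j\in\Sigma_{i_j}$ with $|x_j|\to\infty$. By the second assertion, the curvature of $|x_j|(\Sigma_{i_j}-x_j)$ tends to $0$ on compact sets. A subsequential limit therefore contains the hyperplane $\lim T_{x_j}\Sigma_{i_j}$. By the first assertion, this hyperplane lies within bounded distance of $\lim T_{q_j}C_{i_j}$. So the two are equal. ∎

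**Lemma 3.** *There is an $R$ such that a subsequence of $\Sigma_i$ converges smoothly, with multiplicity one, on a neighbourhood of $\{|x|\ge R\}$. The limit $\Sigma'$ is asymptotically conical with link $\sigma$. The $\Sigma_i$ and $\Sigma'$ are transverse to $\partial B_r$ for all $r\ge R$.*

*Proof.* Lemma 2 gives locally uniform curvature bounds outside a fixed ball, and hence a smooth limit $\Sigma'$ there. It also gives transversality, because the radial direction is tangent to $C_i$.

*Graphs.* Cover $\sigma$ by finitely many small cylinders $Z=D\times(-\delta,\delta)$, where $D$ is a ball in a tangent plane of $C$. Choose them so that, near $\bar Z$, the cones $C$ and $C_i$ (for large $i$) are graphs of small slope and of height less than $\delta/2$.

By Lemma 2 there is a $t_0>0$, independent of $i$, such that for $t<t_0$ the hypersurface $\sqrt t\,\Sigma_i\cap Z$ stays away from the top and bottom of $Z$ and has no vertical tangent planes. The projection of its space-time track to $D\times(0,t_0)$ is then a proper local diffeomorphism, hence a covering. It has one sheet, because $\sqrt t\,\Sigma_i\to C_i$ with multiplicity one as $t\downarrow0$.

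So $\sqrt t\,\Sigma_i\cap Z$ is the graph of a single function $u_i(\cdot,t)$. By Lemma 2, as $t\downarrow0$ this function tends in $C^1$ to the graph function of $C_i$, uniformly in $i$. Taking $t=|x|^{-2}$ shows that $\Sigma'$ has multiplicity one at every sufficiently distant point $x$.

After decreasing $t_0$, the limit $u=\lim u_i$ describes $\sqrt t\,\Sigma'\cap Z$ and is smooth for $t>0$. Both $u$ and $Du$ are continuous up to $t=0$, and $u_0=u(\cdot,0)\in C^{k,\alpha}$ is the graph function of $C$.

*Regularity at $t=0$.* The flow equation is $u_t=G:D^2u$, where $G=I-Du\otimes Du/(1+|Du|^2)$. For $\zeta\in C_c^\infty(D)$, the function $w=\zeta u$ solves
$$w_t-G:D^2w=f:=-2\,G D\zeta\cdot Du-u\,G:D^2\zeta,\qquad w(\cdot,0)=\zeta u_0,$$
with zero lateral data on a slightly smaller cylinder. The data vanish near the lateral boundary, so all compatibility conditions hold. We use two facts about this linear, uniformly parabolic problem [LSU, Theorems IV.9.1 and IV.5.2, Lemma II.3.3].

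* If $G$ and $f$ are continuous, there is a solution in $W^{2,1}_p$ for every $p<\infty$. It and its spatial gradient are therefore parabolically $\alpha$-Hölder.
* If $G$ and $f$ are of parabolic Hölder class $m+\alpha$, with $0\le m\le k-2$, there is a solution of class $m+2+\alpha$.

These solutions are smooth in the interior for $t>0$, so they equal $\zeta u$ by the maximum principle. Since $\zeta$ is arbitrary, we can apply the first fact once and then the second for $m=0,\dots,k-2$. Thus $u(\cdot,t)$ is locally bounded in $C^{k,\alpha}$ and tends to $u_0$ in $C^k_{loc}$. This is the required asymptotic condition. ∎

## 4. Reduction to excluding a minimal bubble

**Lemma 4.** *Let $S\subset B_R$ be finite or empty. If $\Sigma_i\to\Sigma$ smoothly in $\mathbb R^{n+1}\setminus S$, then the multiplicity is one.*

*Proof.* By Lemma 3, it suffices to exclude a bounded component $\Gamma$ of $\Sigma$. On $\Gamma$ we have $\Delta|x|^2=2n+|x^\perp|^2\ge2n$. Choose $0\le\eta\le1$ that vanishes near $S$, equals $1$ outside the $r$-neighbourhood of $S$, and has $|D\eta|\le2/r$. The area bound gives
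$$2n\int_\Gamma\eta\le-\int_\Gamma\nabla\eta\cdot\nabla|x|^2=O(r^{n-1}).$$
Letting $r\to0$ shows that $\Gamma$ has zero area, which is absurd. ∎

Suppose that the curvatures of the $\Sigma_i$ are uniformly bounded in $B_R$. By Lemmas 3 and 4, a subsequence converges smoothly, with multiplicity one, to an asymptotically conical expander $\Sigma$ with link $\sigma$.

For large $i$, $\Sigma\cap\bar B_R$ is diffeomorphic to $\Sigma_i\cap\bar B_R$. By transversality, both hypersurfaces are products outside $B_R$. So $\Sigma$ is diffeomorphic to $\Sigma_i$, and condition (1) passes to the limit. Condition (3) passes to the limit by lower semicontinuity of entropy. Condition (2) does so by convergence of the links and inequality (5.1) below.

It remains to rule out the following situation.

> There are $x_i\in\Sigma_i$ with $x_i\to p\in B_R$ and $|A|(x_i)\to\infty$.

In this situation Lemma 1 gives a minimal bubble $N$. We derive a contradiction in each of the three cases.

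## 5. The mean convex case

Under condition (2), we claim that
$$H_{\Sigma_i}\ge\frac{h_0}{\sqrt{|x|^2+2n+1}}.\tag{5.1}$$
Put $\mathcal L=\Delta+\frac12x\cdot\nabla$ and $\psi=|x|^2+2n+1$. On an expander,
$$\mathcal LH=-\big(|A|^2+\tfrac12\big)H,\qquad \mathcal L\psi=\psi-1.$$
The first identity is the equation $\partial_tH=\Delta H+|A|^2H$ for the flow $\sqrt t\,\Sigma_i$. Hence
$$\mathcal L\log(H^2\psi)\le2\frac{\mathcal LH}H+\frac{\mathcal L\psi}\psi<0,$$
so $H^2\psi$ has no local minimum. By the $C^2$ asymptotics, its lower limit at infinity is at least $h_0^2$. This proves (5.1).

Let $\nu$ denote the unit normal. Since $|x\cdot\nu|=2H$, inequality (5.1) gives $|p\cdot\nu|\ge c>0$ on the bubble $N$. Each component of $N$ is complete, so it projects to $p^\perp$ as a covering. It is therefore an entire minimal graph with bounded gradient. By Moser's theorem [M], every such graph is a hyperplane. This contradicts $|A_N|(0)=1$ and proves part (2).

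## 6. Surfaces of fixed topology

Assume condition (1).

**Step 1: curvature blows up at only finitely many points.** We have $|A|^2=H^2-2K$, where $K$ is the Gauss curvature. Gauss–Bonnet gives
$$\int_{\Sigma_i\cap B_R}|A|^2=\int_{\Sigma_i\cap B_R}H^2-4\pi\chi(\Sigma_i)+2\int_{\Sigma_i\cap\partial B_R}k_{\rm geod}.$$
The right side is bounded above: $|H|\le R/2$, the areas are bounded, $\chi(\Sigma_i)\ge2-2g-e$, and the boundary curves converge smoothly. So the measures $|A|^2\,d\mathcal H^2$ on $\Sigma_i\cap B_R$ subconverge to a finite measure $\omega$.

By Lemma 1(a) and Schauder estimates, every minimal bubble has $\int|A|^2\ge\varepsilon_0$ for a universal $\varepsilon_0>0$. This integral is scale invariant. Hence the curvatures are locally bounded off the finite set
$$S=\{q\in B_R:\omega(\{q\})\ge\varepsilon_0\},$$
which contains $p$. By Lemma 4, a subsequence converges off $S$, with multiplicity one, to a surface $\Sigma$. By the area bound, the area measures converge on all of $\mathbb R^3$. Also $\int_{\Sigma\cap B_R}|A|^2<\infty$.

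For any $r_j\to0$, the total curvature of $(\Sigma-p)/r_j$ on bounded sets tends to zero. No bubble can form away from $0$, so these surfaces subconverge smoothly in $\mathbb R^3\setminus\{0\}$. The limit is flat and embedded. It is thus a finite union of parallel planes with multiplicities, with $0$ removed. Call it a *tangent limit*.

**Step 2: a tangent limit has at most one sheet.** A *chord at* $x\in\Sigma$ is a segment from $x$ to another point of $\Sigma$ that is normal to $\Sigma$ at $x$ and has length at most $|x-p|/2$.

*Claim.* There is an $r_0>0$ with the following property. If $|x-p|<r_0$ and there is a chord of length $d$ at $x$, then there is a chord of length at most $3d/2$ at some $x'$ with $|x'-p|=2|x-p|$.

Suppose not, and take counterexamples with $r_j=|x-p|\to0$. Translate $p$ to $0$, dilate by $1/r_j$, and pass to a tangent limit, whose planes we call horizontal. The endpoints of the chords subconverge to nonzero points on planes $P$ and $P'$, possibly equal. These points have the same horizontal projection $\xi$. Let $\Omega=\mathbb R^2\setminus\{0\}$ if $P$ or $P'$ passes through $0$, and let $\Omega=\mathbb R^2$ otherwise. In either case $\xi\in\Omega$.

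Embeddedness orders the sheets by height. They are therefore disjoint single-valued graphs over domains exhausting $\Omega$, and they converge smoothly to constants. The chords are almost vertical, so their endpoints lie on two different sheets. Let $w_j>0$ be the difference of the two graph functions.

Both graphs solve (2.3), with the same coefficients, and these tend to zero. Subtracting the equations shows that $w_j$ solves a homogeneous linear elliptic equation whose coefficients converge smoothly to those of the Laplacian. By the Harnack inequality and Schauder estimates [GT], $w_j/w_j(\xi)$ subconverges to a positive harmonic function on $\Omega$. This function is constant by Liouville's theorem, applied after composing with the complex exponential if $\Omega$ is punctured.

Consequently, over any compact subset of $\Omega$, all normal segments from the first sheet to the second have length $(1+o(1))w_j(\xi)$. One of them starts on $\partial B_2$, a contradiction. This proves the claim.

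Decrease $r_0$ so that $B_{3r_0}(p)\cap S=\{p\}$. Suppose there were chords at points arbitrarily close to $p$. Apply the claim repeatedly until the base point lies in the compact set $\Sigma\cap\{r_0\le|x-p|\le2r_0\}$. Each application multiplies the ratio $d/|x-p|$ by at most $3/4$, and the number of applications is arbitrarily large. We obtain arbitrarily short chords based in this compact set, contradicting embeddedness.

So there are no chords near $p$. Two sheets of a tangent limit, whether distinct or coincident, would produce such chords, based at points sufficiently far from $0$ in the rescaled picture. Thus every tangent limit is empty or is one plane with multiplicity one.

**Step 3: conclusion.** For $r>0$ put $t=1/(1+r^2)$. By Lemma 1(c) and (2.1),
$$\lambda(N)\le F_{p,1-t}(\sqrt t\,\Sigma)=F_{z_r,1}\Big(\frac{\Sigma-p}r\Big),\qquad z_r=\frac{\sqrt{1+r^2}-1}{r}\,p .$$
As $r\to0$ we have $z_r\to0$. By Step 2 and the area bound, the upper limit of the right side is at most $1$. This contradicts Lemma 1(b) and proves part (1).

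## 7. Low entropy

Under condition (3), the bubble has $\lambda(N)\le\Lambda_0<\Lambda$. The following proposition therefore finishes the proof.

**Proposition 5.** *If $(\star_{n,\Lambda})$ holds and $\Lambda\le2$, then every minimal hypersurface in $\mathbb R^{n+1}$ with entropy less than $\Lambda$ is flat.*

*Proof.* Let $\theta$ be the infimum of the entropies of non-flat minimal hypersurfaces in $\mathbb R^{n+1}$, and suppose $\theta<\Lambda$. Dilate a minimizing sequence so that its curvature is unbounded, and apply Lemma 1. This gives a minimal hypersurface $M$ with
$$|A_M|(0)=1,\qquad \lambda(M)=\theta\in(1,2).$$

Let $\mu$ be any weak limit of the area measures of translated and dilated copies $M_j$ of $M$. Then $\lambda(\mu)\le\theta$. Call $y$ a *vertex* of $\mu$ if $F_{y,\tau}(\mu)=\theta$ for every $\tau>0$. Let $V$ be the closed set of vertices.

**Step 1: off $V$, the convergence is smooth with multiplicity one.** If the curvatures are unbounded near $y$, there is a minimal bubble $N'$ at $y$. The definition of $\theta$, Lemma 1(c) and (2.2) give
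$$\theta\le\lambda(N')\le F_{y,s}(\mu)\qquad\text{for all }s>0.$$
So $y\in V$. Off $V$, the multiplicity is at most $\lambda(\mu)<2$.

**Step 2: $\mu$ is a cone about each vertex and is invariant along $V$.** Let $y\in V$. Then $F_{y,2}(M_j)-F_{y,1}(M_j)\to0$. By (2.2), the integral of $|(x-y)^\perp|^2$ over bounded parts of $M_j$ tends to $0$. For $\varphi\in C_c^\infty(\mathbb R^{n+1})$, minimality gives $\int_{M_j}\operatorname{div}_{M_j}\big(\varphi\,(x-y)\big)=0$. In the limit,
$$\int\big(n\varphi+(x-y)\cdot D\varphi\big)\,d\mu=0.$$
This says that $\mu$ is homogeneous of degree $n$ under dilations about $y$.

Subtracting the identities for two vertices $y,y'$ gives $\int(y-y')\cdot D\varphi\,d\mu=0$. So $\mu$, and hence $V$, is invariant under all translations in the direction $y-y'$. Thus $V$, if nonempty, is an affine subspace along which $\mu$ is invariant. The area bound excludes $V=\mathbb R^{n+1}$.

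**Step 3: if $V\neq\emptyset$, then $V$ is a hyperplane and $\operatorname{spt}\mu=V$.** Translate so that $0\in V$, and write $V^\perp=\mathbb R^{l+1}$ with $0\le l\le n$. By Steps 1 and 2, off $V$ the measure $\mu$ is the area measure of $V\times C'$. Here $C'\subset V^\perp\setminus\{0\}$ is a regular minimal cone or is empty.

If $l\ge1$, the area bound gives $\mu(V)=0$. Hence $\lambda(C')=F_{0,1}(C')=\theta$, computed in dimension $l$.

* Suppose $l\ge2$. Then $C'$ is flat by $(\star_{n,\Lambda})$. Any two equators of $\mathbb S^l$ meet, so $C'$ is a single hyperplane. This contradicts $\theta>1$.
* Suppose $l=1$. Then $C'$ consists of $2\theta$ rays, so it has exactly three. By Step 1, for large $j$ the unit circle of $V^\perp$ meets $M_j$ transversally in three points. But a closed curve in $\mathbb R^{n+1}$ has even intersection number with a properly embedded hypersurface.

So $l=0$. Then $C'$ is a discrete dilation-invariant subset of $\mathbb R\setminus\{0\}$, and is empty. This proves Step 3.

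**Step 4: touching by a ball.** Now take $M_j=M/j$ and a subsequential limit $\mu$. The curvature blows up at $0$, so $0$ is a vertex. By Step 3, after a rotation, $\operatorname{spt}\mu=V=P:=\{x_{n+1}=0\}$.

Let $q_j$ be a point of $M_j$ nearest to the unit vector $e_{n+1}$. Since $0\in M_j$, we have $|q_j-e_{n+1}|\le1$. By Step 1, every limit point of $q_j$ lies in $P$. So $q_j\to0$.

For fixed $j$, $F_{q_j,\tau}(M_j)\to1$ as $\tau\downarrow0$. For fixed $\tau$, it tends to $\theta$ as $j\to\infty$. Hence there are $r_j\to0$ with
$$F_{q_j,r_j^2}(M_j)=\frac{1+\theta}2.$$
Let $\mu'$ be a subsequential limit of $(M_j-q_j)/r_j$. Then
$$1<F_{0,1}(\mu')=\frac{1+\theta}2<\theta.\tag{7.1}$$
The open ball centred at $e_{n+1}$ with $q_j$ on its boundary misses $M_j$. After rescaling, these balls converge to the upper half-space. So $\mu'$ is supported in $\{x_{n+1}\le0\}$.

Apply Steps 1–3 to $\mu'$. By (7.1), $0$ is not a vertex. The rescaled hypersurfaces contain $0$, so $0\in\operatorname{spt}\mu'$ by Step 1. Step 3 then shows that $\mu'$ has no vertices at all. Thus $\mu'$ is a smooth minimal hypersurface $M'$ of multiplicity one that touches $P$ from below at $0$. By the strong maximum principle, $P$ is a component of $M'$.

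If a point $y$ lay on another component, (2.2) applied to that component would give
$$\theta\ge F_{y,\tau}(M')\ge1+F_{y,\tau}(P)\to2\qquad(\tau\to\infty),$$
which is false. So $M'=P$ and $F_{0,1}(\mu')=1$, contradicting (7.1). ∎

This proves part (3) and completes the proof of the Theorem.

## References

[BW1] J. Bernstein and L. Wang, *Smooth compactness for spaces of asymptotically conical self-expanders of mean curvature flow*, Int. Math. Res. Not. (2021); arXiv:1804.09076.

[BW2] J. Bernstein and L. Wang, *The space of asymptotically conical self-expanders of mean curvature flow*, Math. Ann. 380 (2021); arXiv:1712.04366.

[CS] H. I. Choi and R. Schoen, *The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature*, Invent. Math. 81 (1985).

[D] Q. Ding, *Minimal cones and self-expanding solutions for mean curvature flows*, Math. Ann. 376 (2020); arXiv:1503.02612.

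[DGS] G. De Philippis, C. Gasparetto and F. Schulze, *A short proof of Allard's and Brakke's regularity theorems*, arXiv:2306.02490.

[E] K. Ecker, *Regularity Theory for Mean Curvature Flow*, Birkhäuser, 2004.

[EH] K. Ecker and G. Huisken, *Mean curvature evolution of entire graphs*, Ann. of Math. 130 (1989).

[GT] D. Gilbarg and N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[H] G. Huisken, *Asymptotic behavior for singularities of the mean curvature flow*, J. Differential Geom. 31 (1990).

[HMW] D. Hoffman, F. Martín and B. White, *Expanders for mean curvature flow and counterexamples to Ilmanen's genus-reduction conjecture*, arXiv:2605.09657.

[INS] T. Ilmanen, A. Neves and F. Schulze, *On short time existence for the planar network flow*, J. Differential Geom. 111 (2019).

[LSU] O. Ladyženskaja, V. Solonnikov and N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.

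[M] J. Moser, *On Harnack's theorem for elliptic differential equations*, Comm. Pure Appl. Math. 14 (1961).

[S] L. Simon, *Lectures on Geometric Measure Theory*, Australian National University, 1983.

[W1] B. White, *Curvature estimates and compactness theorems in 3-manifolds for surfaces that are stationary for parametric elliptic functionals*, Invent. Math. 88 (1987).

[W2] B. White, *Stratification of minimal surfaces, mean curvature flows, and harmonic maps*, J. Reine Angew. Math. 488 (1997).

[W3] B. White, *A local regularity theorem for mean curvature flow*, Ann. of Math. 161 (2005).
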